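\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\def\fen{\mathfrak{f}}
\def\gen{\mathfrak{g}}
\def\een{\mathfrak{e}}
\def\tf{\widetilde{\mathfrak{f}}}
\def\tG{\widetilde{\Gamma}}
\def\ab{{\operatorname{ab}}}
\def\sab{{\operatorname{sab}}}
\def\cl{{\operatorname{cl}}}
\def\ad{\operatorname{ad}}
\def\FL{\operatorname{FL}}
\def\Id{\operatorname{Id}}
\def\Ker{\operatorname{Ker}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Semiabelianization and a contracting derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

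\begin{document}

\maketitle

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction.}

This note gives a short proof of Kapranov's semiabelianization theorem.

\vskip .3cm

\noindent {\bf (0.1)} Let $V$ be a finite-dimensional vector space in
characteristic $0$. In \cite{kapranov}, M.~Kapranov studies a free dg-Lie algebra
$\fen^\bullet$ generated by the exterior powers of $V$, and its quotient
$\fen^\bullet_\sab$ in which elements of negative degree are forced to commute.
His main structure result (\cite{kapranov}, Theorem 1.5.2) says that
$\fen^\bullet_\sab$, like $\fen^\bullet$, is a resolution of $V$, and that its
cocycles of degree $-m\leq -1$ are the closed $(m+1)$-currents on $V$ supported
at the origin. This determines the target of the holonomy of membranes
constructed in the rest of that paper.

We prove this theorem together with its two refinements (\cite{kapranov},
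Theorems 1.5.4 and 1.5.10), which describe all the terms of $\fen^\bullet_\sab$.
The original proof rests on three outside results:
\begin{enumerate}
\item[(1)] the vanishing of the higher Harrison cohomology of a free graded
commutative algebra, cf.~\cite{barr};
\item[(2)] Reutenauer's computation of the abelianization of $[\FL(V),\FL(V)]$,
where $\FL(V)$ is the free Lie algebra (\cite{reutenauer}, \S 8.6.12);
\item[(3)] the Shirshov--Witt theorem that subalgebras of free Lie algebras
are free.
\end{enumerate}
We use none of them. All we need to know about a free Lie algebra is its universal
property; there are no bases, no Poincar\'e--Birkhoff--Witt theorem and no spectral
sequences. The relevant case of (1), and (2) in its formulation by currents, come
out of the argument. The splitting for which (3) was needed is given by a formula.

\vskip .3cm

\noindent {\bf (0.2)} The proof is based on one identity. Wedging the generators
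with a vector $v\in V$ defines an odd derivation of $\fen^\bullet$. Adjoin it to
$\fen^\bullet$ as a new element $\theta_v$. Let $h$ be the derivation which sends
each $v$ to $\theta_v$ and kills the other generators. Then $h$ preserves the part
of $\fen^\bullet$ of weight $\geq 2$ in $V$, and
\[
dh+hd\,\,=\,\,\text{multiplication by the weight}.
\]
Since $h$ is a derivation, this need only be checked on the generators. For the
same reason $h$ descends to the quotients by commutators, and shows that they are
acyclic in weights $\geq 2$ as well. Acyclicity then expresses the difficult
degrees $0$ and $-1$ through the lower ones, where one finds free modules over the
symmetric algebra of $V$.

\vskip .3cm

\noindent {\bf (0.3)} Resolutions such as $\fen^\bullet$ go back to D.~Quillen
\cite{quillen}. The closest precedent for our identity is due to M.~De~Wilde and
P.~Lecomte \cite{dewilde-lecomte}; a graded version and its dual are worked out by
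E.~Getzler (\cite{getzler}, \S\S 4--5). On the bar construction of a symmetric
algebra they give an explicit homotopy between the weight and an operator defined
by a shuffle product. Lie elements annihilate proper shuffles, so our identity is
a Lie counterpart of theirs, and we do not claim the idea of a homotopy for the
weight. Our contribution is to construct it as a derivation of the Lie bracket,
from its values on the generators, and to use this property to pass to
$\fen^\bullet_\sab$. The construction is modelled on Cartan's formula and on the
proof of the (commutative or noncommutative) Poincar\'e lemma by contraction with
the Euler field.

Two elementary steps, Lemmas \ref{lem:free} and \ref{lem:tail}, are variants of
arguments in \cite{kapranov}, \S\S 1.5--1.6, and are proved here in full.
The semidirect product in the first of them is the familiar device behind the
Magnus--Shmel'kin embedding.

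The part of $\fen^\bullet_\sab$ in degrees $0$ and $-1$ has since been taken up in
the theory of surface signatures \cite{bischoff-lee, CDET, lee}. In particular,
F.~Bischoff and D.~Lee \cite{bischoff-lee} give an account of Kapranov's
description of this part by currents, and obtain canonical splittings from cones.

\vskip .3cm

\noindent {\bf (0.4)} Section \ref{sec:statements} contains the definitions and the
statements. Section \ref{sec:proof} contains the proof, which does not depend on
any of the works cited.

\section{The resolution and its two quotients.}\label{sec:statements}

\subsection{The dg-Lie algebra $\fen^\bullet$.}

We work over a field $k$ of characteristic $0$, with the Koszul sign rule. Given
graded Lie algebras $\fen^\bullet\subset\gen^\bullet$, a {\em derivation}
$\delta:\fen^\bullet\to\gen^\bullet$ of degree $r$ is a linear map of degree $r$
such that
\[
\delta[x,y]=[\delta x,y]+(-1)^{r\deg x}[x,\delta y].
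\]
If $\fen^\bullet$ is free, any linear map of degree $r$ from its space of
generators to $\gen^\bullet$ extends to a unique derivation. This is the universal
property, applied to homomorphisms $x\mapsto x+t\,\delta x$ into
$\gen^\bullet\oplus t\gen^\bullet$, where $t^2=0$ and $\deg t=-r$.

Fix a finite-dimensional $k$-vector space $V$ and put
\[
\fen^\bullet=\FL\Bigl(\,\bigoplus_{p\geq 1}\Lambda^p(V)\Bigr),
\qquad \deg\Lambda^p(V)=1-p.
\]
For $v_1,\dots,v_p\in V$ and a nonempty subset $J=\{j_1<\dots<j_q\}$ of
$I=\{1,\dots,p\}$, write $v_J$ for the generator
$v_{j_1}\wedge\dots\wedge v_{j_q}$. The differential is the derivation of degree
$1$ given by
\be\label{eq:d}
dv_I=\frac12\sum_{I=J\sqcup K}\eps(J,K)\,[v_J,v_K],
\qquad \eps(J,K)=(-1)^{|J|-1}\sigma(J,K).
\ee
Such sums always run over ordered pairs of nonempty subsets, and $\sigma(J,K)$ is
the shuffle sign. The right hand side is multilinear and alternating in the $v_i$,
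so $d$ is well defined and commutes with $GL(V)$. Thus $dv=0$ for $v\in V$, and
\be\label{eq:d-examples}
\begin{gathered}
d(u\wedge v)=[u,v],\\
d(u\wedge v\wedge w)=[u,v\wedge w]-[v,u\wedge w]+[w,u\wedge v].
\end{gathered}
\ee
The equality $d^2=0$ is included in Proposition \ref{prop:cartan} below.

\begin{rem}
The suspension sign $(-1)^{|J|-1}$ is not displayed in \cite{kapranov}, (1.1.2).
Without it the terms would cancel in pairs for odd $p$. With it we get
\eqref{eq:d-examples}, which is formula (1.1.3) there.
\end{rem}

Besides the degree, $\fen^\bullet$ is graded by the {\em weight}, with
$\Lambda^p(V)$ of weight $p$. The differential preserves the weight. Let $N$ be the
derivation which multiplies elements of weight $p$ by $p$, and let $\tf^\bullet$ be
the dg-ideal spanned by the elements of weight $\geq 2$. Then
$\tf^0=[\FL(V),\FL(V)]$ and $\tf^i=\fen^i$ for $i<0$. Put
\[
Q=[\fen^{\leq-1},\fen^{\leq-1}],\qquad R=Q+dQ,\qquad C=[\tf^\bullet,\tf^\bullet].
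\]
By the Jacobi and Leibniz identities, $R$ and $C$ are dg-ideals of $\fen^\bullet$.
They are graded by weight and $GL(V)$-invariant, and $R\subset C$ because
$Q\subset C$. The quotients of interest are the {\em semiabelianizations}
$\fen^\bullet_\sab=\fen^\bullet/R$ and $\tf^\bullet_\sab=\tf^\bullet/R$, and the
{\em abelianization} $\tf^\bullet_\ab=\tf^\bullet/C$. Separating the weight $1$, we
get decompositions of complexes
\be\label{eq:split}
\fen^\bullet=V\oplus\tf^\bullet,\qquad
\fen^\bullet_\sab=V\oplus\tf^\bullet_\sab.
\ee

\subsection{Reminder on currents.}

The space of $p$-currents on $V$ supported at $0$ is
$\Gamma_p=S(V)\otimes\Lambda^p(V)$, where $S(V)$ is the symmetric algebra. It is the
graded dual of the space of polynomial $p$-forms, and the transpose of the de Rham
differential is
\[
\partial(s\otimes v_I)=\sum_{i=1}^p(-1)^{i-1}\,sv_i\otimes v_{I-\{i\}}.
\]
Let $\Gamma_p^\cl\subset\Gamma_p$ be the kernel of $\partial$.

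On the algebra $S(V)\otimes\Lambda(V)$, the operator $\partial$ is the odd derivation
with $1\otimes v\mapsto v\otimes 1\mapsto 0$. Let $\kappa$ be the odd derivation with
$v\otimes 1\mapsto 1\otimes v\mapsto 0$. The derivation $\partial\kappa+\kappa\partial$
fixes the generators, so it acts on $S^r(V)\otimes\Lambda^p(V)$ by $r+p$. Hence
$\Gamma_p^\cl=\partial\Gamma_{p+1}$ for $p\geq1$. In other words, the complex
\be\label{eq:gamma}
\tG^\bullet=\bigl\{\cdots\buildrel\partial\over\lra\Gamma_3
\buildrel\partial\over\lra\Gamma_2\buildrel\partial\over\lra\Gamma_1^\cl\bigr\},
\ee
with $\Gamma_1^\cl$ in degree $0$ and $\Gamma_{m+1}$ in degree $-m\leq -1$, is acyclic.

\subsection{The structure of $\fen^\bullet_\sab$.}

Here is the main theorem.

\begin{thm}[\cite{kapranov}, Theorem 1.5.2]\label{thm:main}
(a) Both $\fen^\bullet$ and $\fen^\bullet_\sab$ have cohomology $V$, concentrated in
degree $0$, and the projection $\fen^\bullet\to\fen^\bullet_\sab$ is a
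quasi-isomorphism.

(b) For every $m\geq1$ there is an isomorphism of $GL(V)$-modules
\[
H^{-m}(\fen_\sab^{\geq-m})=\Ker\bigl\{d:\fen^{-m}_\sab\to\fen^{-m+1}_\sab\bigr\}
\,\,\simeq\,\,\Gamma^\cl_{m+1}.
\]
\end{thm}

The same argument gives the individual terms.

\begin{thm}[\cite{kapranov}, Theorems 1.5.4 and 1.5.10]\label{thm:terms}
(a) There is an isomorphism of complexes of $GL(V)$-modules
$\rho:\tf^\bullet_\ab\to\tG^\bullet$ such that
\[
\begin{aligned}
\rho\bigl(\ad u_1\cdots\ad u_r\,(a)\bigr)&=u_1\cdots u_r\otimes a,\\
\rho\bigl(\ad u_1\cdots\ad u_r\,([v,w])\bigr)&=\partial(u_1\cdots u_r\otimes v\wedge w)
\end{aligned}
\]
for all $r\geq 0$, all $u_i,v,w\in V$ and all $a\in\Lambda^p(V)$, $p\geq2$.

(b) The composition $\overline\rho:\tf^\bullet_\sab\to\tf^\bullet_\ab\to\tG^\bullet$ is
bijective in degrees $\leq-2$, and the following square is Cartesian:
\[
\xymatrix{
\fen^{-1}_\sab\ar[r]^-{d}\ar[d]_{\overline\rho}&[\FL(V),\FL(V)]\ar[d]^{\overline\rho}\\
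\Gamma_2\ar[r]^-{\partial}&\Gamma_1^\cl.
}
\]
\end{thm}

The degree $0$ part of (a) is Reutenauer's theorem.

\section{A contracting derivation.}\label{sec:proof}

\subsection{The Cartan formula.}

Let $\alpha=1-|J|$ and $\beta=1-|K|$ be the degrees of $v_J$ and $v_K$. From
$\sigma(K,J)=(-1)^{|J||K|}\sigma(J,K)$ we get
\[
\eps(K,J)=-(-1)^{\alpha\beta}\eps(J,K).
\]
This has two consequences. First, the terms of \eqref{eq:d} labelled by $(J,K)$ and
by $(K,J)$ are equal. Second, for any derivation
$\delta:\fen^\bullet\to\gen^\bullet$ of odd degree we have
$(-1)^\alpha\eps(J,K)[v_J,\delta v_K]=\eps(K,J)[\delta v_K,v_J]$, and therefore
\be\label{eq:delta-d}
\delta(dv_I)=\sum_{I=J\sqcup K}\eps(J,K)\,[\delta v_J,v_K].
\ee

For $u\in V$ let $\iota_u$ be the derivation of $\fen^\bullet$ of degree $-1$ defined
on the generators by $\iota_u(v_I)=u\wedge v_I$. It depends linearly on $u$ and
raises the weight by $1$.

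\begin{prop}\label{prop:cartan}
For $u,v\in V$ we have:
\[
\text{(a)}\ \ \iota_u\iota_v+\iota_v\iota_u=0,\qquad
\text{(b)}\ \ d\iota_u+\iota_ud=\ad u,\qquad
\text{(c)}\ \ d^2=0.
\]
\end{prop}

\noindent {\sl Proof:} These are equalities of derivations, so we check them on the
generators. Part (a) is the antisymmetry of the wedge product.

For (b), apply \eqref{eq:d} to $u\wedge v_I$, giving $u$ the index $0$. We may drop
the factor $1/2$ and keep only the terms in which $0$ belongs to the first subset.
Since $\eps(\{0\},I)=1$ and $\eps(\{0\}\cup J,K)=-\eps(J,K)$, we find
\[
d(u\wedge v_I)=[u,v_I]-\sum_{I=J\sqcup K}\eps(J,K)\,[u\wedge v_J,v_K].
\]
By \eqref{eq:delta-d}, the last sum is $\iota_u(dv_I)$.

For (c), note that $d$ commutes with $\ad u$, as $du=0$. By (b), $d^2$ then commutes
with every $\iota_u$. Since $d^2$ kills $V$, it kills
$v_I=\iota_{v_1}\cdots\iota_{v_{p-1}}(v_p)$. \qed

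\subsection{The homotopy.}

Let $\Theta=\{\theta_u:u\in V\}$ be a copy of $V$ of degree $-1$ and weight $1$,
with zero bracket. By Proposition \ref{prop:cartan}(a) it acts on $\fen^\bullet$
through the derivations $\iota_u$. Form the semidirect product
\[
\een^\bullet=\Theta\ltimes\fen^\bullet,\qquad
[\theta_u,\theta_v]=0,\quad[\theta_u,x]=\iota_ux\quad(x\in\fen^\bullet),
\]
and extend $d$ to it by $d\theta_u=u$. Then $d$ is a derivation of $\een^\bullet$.
Indeed, the Leibniz rule for $[\theta_u,x]$ is Proposition \ref{prop:cartan}(b), and
for $[\theta_u,\theta_v]$ it is the equality
\[
[u,\theta_v]-[\theta_u,v]=-v\wedge u-u\wedge v=0.
\]
Define a derivation $h:\fen^\bullet\to\een^\bullet$ of degree $-1$ by
\be\label{eq:h}
h(v)=\theta_v\quad(v\in V),\qquad h\bigl(\Lambda^p(V)\bigr)=0\quad(p\geq2).
\ee

\begin{prop}\label{prop:homotopy}
We have $dh+hd=N$ on $\fen^\bullet$, and $h(\tf^\bullet)\subset\tf^\bullet$.
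\end{prop}

\noindent {\sl Proof:} Both $dh+hd$ and $N$ are derivations
$\fen^\bullet\to\een^\bullet$. For $v\in V$ we have $(dh+hd)v=d\theta_v=v$. For
$|I|=p\geq2$ we have $hv_I=0$, and in \eqref{eq:delta-d} with $\delta=h$ only the
terms with $|J|=1$ survive:
\[
h(dv_I)=\sum_{i=1}^p(-1)^{i-1}[\theta_{v_i},v_{I-\{i\}}]
=\sum_{i=1}^p(-1)^{i-1}v_i\wedge v_{I-\{i\}}=p\,v_I.
\]
This proves the identity. Finally, $h$ preserves the weight, and the part of
$\een^\bullet$ of weight $\geq2$ is $\tf^\bullet$. \qed

\begin{cor}\label{cor:acyclic}
The complexes $\tf^\bullet$, $\tf^\bullet_\sab$ and $\tf^\bullet_\ab$ are acyclic.
\end{cor}

\noindent {\sl Proof:} The derivation $h$ preserves $\tf^\bullet$ and, having
negative degree, also $\fen^{\leq-1}$. So it preserves their commutants $C$ and $Q$.
It preserves $R=Q+dQ$ as well, since $h(dq)=Nq-d(hq)$ for $q\in Q$. Thus $dh+hd=N$
holds in all three complexes. In each of them, a cocycle $x$ of weight $p\geq2$ is
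the coboundary of $h(x)/p$. \qed

\begin{ex}
For $u,v,w\in V$ we have $h[u,v]=2\,u\wedge v$ and
\[
\begin{aligned}
h[u,v\wedge w]&=u\wedge v\wedge w,\\
h[u,[v,w]]&=2[u,v\wedge w]+[v,u\wedge w]-[w,u\wedge v].
\end{aligned}
\]
Together with \eqref{eq:d-examples} this gives
$(dh+hd)[u,v\wedge w]=3[u,v\wedge w]$, as it should.
\end{ex}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:terms}.}

Theorem \ref{thm:main}(a) follows at once from Corollary \ref{cor:acyclic} and
\eqref{eq:split}. For the other statements we identify the lower terms of the two
quotients.

The operators $\ad u$, $u\in V$, commute with each other on $\tf^\bullet_\ab$,
because $[V,V]\subset\tf^0$. They also commute with $d$. So $\tf^\bullet_\ab$ is a
complex of $S(V)$-modules, and for $m\geq1$ we have an $S(V)$-linear,
$GL(V)$-equivariant map
\[
\phi:\Gamma_{m+1}\lra\tf^{-m}_\ab,\qquad
u_1\cdots u_r\otimes a\longmapsto\ad u_1\cdots\ad u_r\,(a).
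\]

\begin{lem}\label{lem:free}
The map $\phi$ is bijective for $m\geq1$, and $d\phi=\phi\partial$ on $\Gamma_p$ for
$p\geq3$.
\end{lem}

\noindent {\sl Proof:} A Lie monomial of degree $-m$ is either a generator or a
bracket of two shorter monomials. If both of these have weight $\geq2$, the bracket
lies in $C$. Otherwise it is $\pm[u,y]$, with $u\in V$ and $y$ a shorter monomial of
degree $-m$. By induction, $\phi$ is surjective.

Next, form the semidirect product of the abelian Lie algebras $V$ and
$\Gamma_{\geq2}=\bigoplus_{p\geq2}\Gamma_p$, where $\deg\Gamma_p=1-p$ and $V$ acts by
multiplication. Let $\psi:\fen^\bullet\to V\ltimes\Gamma_{\geq2}$ be the homomorphism
of graded Lie algebras which is the identity on $V$ and sends $a\in\Lambda^p(V)$,
$p\geq2$, to $1\otimes a$. It maps $\tf^\bullet$ into the abelian ideal
$\Gamma_{\geq2}$, so it kills $C$. Since $\psi\phi=\Id$, the map $\phi$ is injective.

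Finally, let $p\geq3$. Modulo $C$, only the terms with $|J|=1$ or $|K|=1$ remain in
\eqref{eq:d}, and these are equal in pairs. So in $\tf^\bullet_\ab$
\[
dv_I=\sum_{i=1}^p(-1)^{i-1}[v_i,v_{I-\{i\}}]=\phi\partial(1\otimes v_I),
\]
and $d\phi=\phi\partial$ follows by $S(V)$-linearity. \qed

\begin{lem}\label{lem:tail}
The projection $\tf^\bullet_\sab\to\tf^\bullet_\ab$ is bijective in degrees $\leq-2$.
\end{lem}

\noindent {\sl Proof:} We must show that $C\subset R$ in each degree $-m\leq-2$.
Modulo $Q$, this component of $C$ is spanned by the $[x,y]$ with $x\in\tf^0$ and
$y\in\fen^{-m}$. By Corollary \ref{cor:acyclic}, $x=dz$ for some $z\in\fen^{-1}$.
As $z$, $y$ and $dy$ all have negative degree,
$[x,y]=d[z,y]+[z,dy]$ lies in $dQ+Q=R$. \qed

\vskip .3cm

It remains to use acyclicity. For any acyclic complex $E^\bullet$ the differential
gives isomorphisms, natural in $E^\bullet$,
\be\label{eq:shift}
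E^{-m-1}/dE^{-m-2}\,\,\buildrel\sim\over\lra\,\,\Ker\{d:E^{-m}\to E^{-m+1}\}.
\ee
By Corollary \ref{cor:acyclic} and \eqref{eq:gamma}, this applies to
$\tf^\bullet_\sab$, $\tf^\bullet_\ab$ and $\tG^\bullet$.

Put $\rho=\phi^{-1}$ in negative degrees. Taking $m=0$ in \eqref{eq:shift} and using
Lemma \ref{lem:free}, define $\rho$ in degree $0$ as the composition
\[
\tf^0_\ab\,\,\simeq\,\,\tf^{-1}_\ab/d\,\tf^{-2}_\ab
\,\,\simeq\,\,\Gamma_2/\partial\Gamma_3\,\,\simeq\,\,\Gamma_1^\cl.
\]
Thus $\rho(dz)=\partial\rho(z)$ for $z\in\tf^{-1}_\ab$, and $\rho$ is a
$GL(V)$-equivariant isomorphism of complexes. The first formula of Theorem
\ref{thm:terms}(a) holds by definition, and the second follows by taking
$z=\ad u_1\cdots\ad u_r\,(v\wedge w)$. This proves Theorem \ref{thm:terms}(a).

By Lemma \ref{lem:tail}, the morphism $\overline\rho:\tf^\bullet_\sab\to\tG^\bullet$
is bijective in degrees $\leq-2$. For $m\geq1$ the left hand side of
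\eqref{eq:shift} involves only these degrees. Hence $\overline\rho$ restricts to a
$GL(V)$-equivariant isomorphism
\[
\Ker\{d:\fen^{-m}_\sab\to\fen^{-m+1}_\sab\}\,\,\buildrel\sim\over\lra\,\,
\Gamma^\cl_{m+1},\qquad m\geq1,
\]
which is Theorem \ref{thm:main}(b).

In the square of Theorem \ref{thm:terms}(b), the horizontal arrows are surjective by
acyclicity, and we have just seen that $\overline\rho$ identifies their kernels.
So the square is Cartesian. Both theorems are proved. \qed

\subsection{A splitting of the crossed module.}

The space $\fen^{-1}_\sab$ is an ordinary Lie algebra under the derived bracket
$[a,b]_{-1}=[da,b]=[a,db]$. In \cite{kapranov}, the Shirshov--Witt theorem serves to
choose a Lie algebra section of $d:\fen^{-1}_\sab\to\tf^0$. We had no need for a
section, but $h$ provides one without choices. Compare the splittings by cones in
\cite{bischoff-lee}.

\begin{prop}
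The map $s=hN^{-1}:\tf^0\to\fen^{-1}_\sab$ is a $GL(V)$-equivariant homomorphism of
Lie algebras with $ds=\Id$. It gives an equivariant isomorphism of Lie algebras
\[
\fen^{-1}_\sab\,\,\simeq\,\,\Gamma_2^\cl\times[\FL(V),\FL(V)],
\]
in which the first factor is abelian.
\end{prop}

\noindent {\sl Proof:} Equivariance is clear from \eqref{eq:h}. Since $d$ vanishes on
$\tf^0$, we have $dh=N$ there, so $ds=\Id$. Let $x,y\in\tf^0$ have weights $p,q$.
Both $[sx,y]$ and $[x,sy]$ are equal to $[sx,sy]_{-1}$, and therefore
\[
(p+q)\,s[x,y]=h[x,y]=p\,[sx,y]+q\,[x,sy]=(p+q)\,[sx,sy]_{-1}.
\]
Finally, $\Ker(d)$ is central for the derived bracket by its definition, and it is
isomorphic to $\Gamma_2^\cl$ by Theorem \ref{thm:main}(b). \qed

\end{document}
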